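# Sharp finite-size correction and absence of saturation for a copolymer in a micro-emulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a directed random copolymer with $n$ monomers in a random arrangement of oil and water blocks of side $L$. Under a concavity assumption, den Hollander and Pétrélis identified the limit of its quenched free energy by a slope-based variational formula. We determine the size of the error in this formula, without that assumption. Whenever the two kinds of monomer have different preferences, the free energy per monomer exceeds the value of the formula by an amount of *exact order* $L^{-1/2}$, up to $O(\sqrt{(L/n)\log(n/L)})$. The excess comes from ties between optimal routes through the emulsion, which we find by means of a pattern theorem. The same theorem shows that two of the four phases proposed for this model, the saturated ones, are *empty* at every oil density. The first two hypotheses and both conjectures of den Hollander and Pétrélis are false, while their description of the localization curve holds unconditionally.

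*AMS subject classifications.* 60K35, 60K37, 82B44.

## 0. Outline

Section 1 recalls the model and states the main theorem, a two-sided finite-size version of the slope-based variational formula of [5]. Section 2 states our results on the phase diagram.

Section 3 links the formula to a first-passage problem on the scale of the blocks. Section 4 shows that the geodesics of this problem pass through prescribed patterns with positive frequency. The main theorem is proved in Section 5, and the results on the phase diagram in Section 6. Appendices A–C contain the estimates on the scale of the monomers and two standard concentration inequalities.

## 1. Model and finite-size variational formula

Section 1.1 sets up the model, Section 1.2 contains the main theorem, and Section 1.3 compares it with earlier work.

### 1.1 Model

**Copolymer configurations.** A *path* is a self-avoiding path on $\mathbb Z^2$ with steps north, south and east. Let $\mathcal W_n$ be the set of $n$-step paths from $(0,1)$. The $i$-th bond carries the $i$-th monomer.

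**Microscopic disorder.** Fix $(\alpha,\beta)\in\mathrm{CONE}=\{\alpha\ge|\beta|\}$ and put
$$\delta=\tfrac{\alpha-\beta}2,\qquad \sigma=\tfrac{\alpha+\beta}2 .$$
Let $\omega=(\omega_i)$ be i.i.d. uniform signs. Monomer $i$ has charge $\xi_i=\sigma\omega_i-\delta\in\{\beta,-\alpha\}$.

**Mesoscopic disorder.** Block $(i,j)\in\mathbb N_0\times\mathbb Z$ is the square $L([i,i+1]\times[j,j+1])$, in *column* $i$ and *row* $j$. Its label $\Omega(i,j)$ is $A$ (oil) with probability $p\in(0,1)$ and $B$ (water) otherwise. The labels are independent of each other and of $\omega$. An *interface* is the common side of two blocks that lie in the same column and have different labels.

As in [5, Section 3.4], a bond takes its label from its own column. It belongs to column $i$ if its midpoint has abscissa in $(iL,(i+1)L]$, with abscissa $0$ counted in column $0$. It is labelled $B$ if all blocks of that column containing it are water, and $A$ otherwise.

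**Hamiltonian and free energy.** Put
$$H(\pi)=\sum_i\xi_i\,1\{\text{bond } i \text{ is labelled } B\},\qquad f_{n,L}=\frac1n\log\sum_{\pi\in\mathcal W_n}e^{H(\pi)} .$$
Note that $|f_{n,L}|\le\alpha+\log3$.

### 1.2 The variational formula and its correction

Let $\tilde\kappa(v,l)$ be the limiting entropy per step, as $d\to\infty$, of the $vd$-step paths with displacement $(d,ld)$. Let $\phi_{\mathcal I}(v)$ be the limiting quenched free energy per step of the $vd$-step paths from $(0,0)$ to $(d,0)$ at a *linear interface*, where exactly the bonds below the horizontal axis are labelled $B$.

A probability measure $\bar\rho=(\bar\rho_A,\bar\rho_B,\bar\rho_{\mathcal I})$ on $\mathbb R_+\sqcup\mathbb R_+\sqcup\{\mathcal I\}$ records how the horizontal steps are shared between slopes in oil, slopes in water, and interfaces. The set $\bar{\mathcal R}_p$ of feasible measures is recalled in Section 3.4. Let $\bar{\mathcal B}$ be the set of triples $v=(v_A,v_B,v_{\mathcal I})$ with $v_{\mathcal I}\ge1$ and with $v_{A,l},v_{B,l}\ge1+l$ continuous in $l$. Put
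$$\bar N=\int v_{A,l}\,\tilde\kappa(v_{A,l},l)\,\bar\rho_A(dl)+\int v_{B,l}\,[\tilde\kappa(v_{B,l},l)-\delta]\,\bar\rho_B(dl)+v_{\mathcal I}\phi_{\mathcal I}(v_{\mathcal I})\bar\rho_{\mathcal I},$$
$$\bar D=\int v_{A,l}\,\bar\rho_A(dl)+\int v_{B,l}\,\bar\rho_B(dl)+v_{\mathcal I}\bar\rho_{\mathcal I}.$$
The slope-based formula of [5] is the number
$$f=f(\alpha,\beta;p)=\sup_{\bar\rho\in\bar{\mathcal R}_p}\ \sup_{v\in\bar{\mathcal B}:\,\bar D<\infty}\ \frac{\bar N(\bar\rho,v)}{\bar D(\bar\rho,v)}.\tag{1.1}$$

**Theorem 1.1 [finite-size variational formula].** *For every $(\alpha,\beta)\in\mathrm{CONE}$ and $p\in(0,1)$ there are a constant $C$ and an a.s. finite random variable $N_*$ such that, for all $L\ge2$ and $n\ge N_*L$,*
$$\frac{\alpha+\beta}{C\sqrt L}-C\varepsilon_{n,L}\ \le\ f_{n,L}-f\ \le\ \frac{C(\alpha+\beta)}{\sqrt L}+C\varepsilon_{n,L},\tag{1.2}$$
*where*
$$\varepsilon_{n,L}=\frac{\log^2L}{L}+\sqrt{\frac Ln\log\frac nL}.$$

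Suppose that $\alpha+\beta>0$. Then $\sqrt L\,(f_{n,L}-f)$ eventually stays between two positive constants that do not depend on $L$. This holds for each large fixed $L$, and along every sequence $L=L_n\to\infty$ with $L_n=o(\sqrt{n/\log n})$. On the half-line $\alpha+\beta=0$ there is no term of order $L^{-1/2}$.

### 1.3 Discussion

**Earlier work.** Den Hollander and Pétrélis [5, Theorem 1.1] prove that $f_{n,L_n}\to f$ when $L_n\uparrow\infty$ and $L_n\log n/n\to0$, assuming that $v\mapsto v\phi_{\mathcal I}(v)$ is strictly concave. Theorem 1.1 contains that statement, and we know of no earlier rate of convergence. The papers [6, 7] treat a simplified model in which paths must pass through block corners.

**Origin of the correction.** Formula (1.1) treats the route through the emulsion as independent of $\omega$. We show that an optimal route frequently crosses a layer of water at a place that can be shifted at no cost. The copolymer can then choose which stretch of order $L$ monomers to put in the water. Each such choice gains order $\sqrt L$, whereas all losses are polylogarithmic in $L$ per block.

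**Comparison with first-passage percolation.** Planting a pattern by a local modification is an idea of van den Berg and Kesten [3]. Nakajima [10] used it to produce ties, and Jacquet [8] proved general pattern theorems for i.i.d. edge weights. Those results do not cover our continuum problem. We locate the modification by deleting a strip of columns, so that only horizontal patterns are needed. Lemma 3.3 follows Alexander [1] and Talagrand [11], and Lemma 3.4(i) is analogous to a formula of Bates [2]. The surgery in Appendix B adapts a standard argument for copolymers [4].

**What is not proved.** We do not show that $\sqrt L\,(f_{n,L}-f)$ converges, nor that the dependence of $\varepsilon_{n,L}$ on $n/L$ is optimal.

## 2. Phase diagram

Section 2.1 treats the localization transition and Section 2.2 the saturated phases. All statements hold for every $p\in(0,1)$.

### 2.1 General structure

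Let $f_{\mathcal D}$ be (1.1) with $\phi_{\mathcal I}$ replaced by $\tilde\kappa(\cdot,0)$. These two functions agree when $\beta\le0$, so $f_{\mathcal D}=f(\delta,-\delta;p)$. The localized and delocalized phases are $\mathcal L=\{f>f_{\mathcal D}\}$ and $\mathcal D=\{f=f_{\mathcal D}\}$. Put
$$\bar v=1+\frac1{\sinh f_{\mathcal D}},\qquad \Delta=\sup_{v\ge1}v[\phi_{\mathcal I}(v)-f_{\mathcal D}]-\sup_{v\ge1}v[\tilde\kappa(v,0)-f_{\mathcal D}].$$

**Theorem 2.1.** *(a) $(\alpha,\beta)\in\mathcal L$ if and only if $\phi_{\mathcal I}(\bar v)>\tilde\kappa(\bar v,0)$.*

*(b) $C^{-1}\Delta\le f-f_{\mathcal D}\le\Delta$, where $C$ can be taken constant on bounded parts of each line of fixed $\alpha-\beta$.*

Part (a) is the criterion obtained in [5, Section 2.2] under the hypotheses made there. Part (b) says that the transition has the same order as the one at a linear interface.

### 2.2 Fine structure

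Put $K_B(\bar\rho)=\int(1+l)\,\bar\rho_B(dl)$ and $K_p=\inf_{\bar{\mathcal R}_p}K_B$. Let $f_{\mathcal L_2}$ and $f_{\mathcal D_2}$ be the suprema defining $f$ and $f_{\mathcal D}$, restricted to $K_B(\bar\rho)=K_p$. The *saturated phases* of [5] are
$$\mathcal D_2=\{f=f_{\mathcal D_2}\},\qquad \mathcal L_2=\{f=f_{\mathcal L_2}>f_{\mathcal D}\}.$$
Subject to three hypotheses, [5] finds that $\mathcal D_2$ appears once $\alpha-\beta$ reaches a finite threshold. It also conjectures that $\mathcal L_2$ appears for large $\beta$, both in the supercritical and in the subcritical regime.

**Theorem 2.2.** *(a) For every $(\alpha,\beta)\in\mathrm{CONE}$ there is an $\epsilon>0$ such that restricting (1.1) to $K_B(\bar\rho)\le K_p+\epsilon$ strictly lowers its value. In particular, $\mathcal D_2=\mathcal L_2=\emptyset$.*

*(b) $f_{\mathcal D}$ is a strictly decreasing function of $\alpha-\beta\in[0,\infty)$.*

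*(c) Hypothesis 2 of [5], recalled in (6.2), fails for every supercritical $p$.*

So the thresholds $\alpha^*,\bar\alpha^*$ of [5] are infinite, both conjectures fail, and there is no quadruple point. Hypothesis 1 of [5] requires a maximizer of (1.1) at each point $(\alpha,0)$. It fails as well.

**Theorem 2.3.** *If $\delta>f$, then the supremum over $\bar{\mathcal R}_p$ in (1.1) is not attained. This applies when $\beta=0$ and $\alpha>2\log3$.*

## 3. Key ingredients

Sections 3.1–3.2 state the microscopic estimates. Section 3.3 introduces the first-passage problem, and Section 3.4 relates it to (1.1). Constants $C$ may change from line to line. They never depend on $n$, $L$, $N$ or the disorder.

We use the following facts from [5, Sections 3.1–3.2, Appendices B and C.1]. None of them needs the concavity assumption.

- We have $0\le\tilde\kappa\le\log3$. The function $v\tilde\kappa(v,l)$ is continuous on $\{v\ge1+|l|\}$, strictly concave in $v$, and differentiable in $v>1+|l|$.
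- The function $v\phi_{\mathcal I}(v)$ is continuous and concave, $\phi_{\mathcal I}\ge\tilde\kappa(\cdot,0)$, and $\phi_{\mathcal I}(v)\to0$ as $v\to\infty$. The limit defining $\phi_{\mathcal I}$ holds in mean.

### 3.1 Path entropies at given slope

A *move* is an east step followed by a possibly empty vertical stretch. Paths made of moves can be concatenated freely. Let $W(t,d,k)$ count the $t$-step paths made of $d$ moves with vertical displacement $k$. For $\lambda>0$, $|\theta|<\lambda$ and $h\ge0$, put
$$\Lambda_\lambda(\theta)=\log\sum_{k\in\mathbb Z}e^{\theta k-\lambda(1+|k|)}=\log\frac{e^{-\lambda}\sinh\lambda}{\cosh\lambda-\cosh\theta},\qquad c_\lambda(h,y)=\sup_{|\theta|<\lambda}\{\theta y-h\Lambda_\lambda(\theta)\}.\tag{3.1}$$
The next lemma is proved in Appendix A.

**Lemma 3.1.** *(i) The function $c_\lambda$ is continuous, convex, positively homogeneous and even in $y$. We have $c_\lambda(0,y)=\lambda|y|$, and $c_\lambda(1,l)>c_\lambda(1,0)=\lambda-\log\coth(\lambda/2)$ for $l\ne0$. If $|y|\le L$, then changing $h$ or $y$ by at most $1$ changes $c_\lambda(h,y)$ by at most $C\log L$.*

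*(ii) We have $W(t,d,k)\le e^{\lambda t-c_\lambda(d,k)}$ and*
$$c_\lambda(1,l)=\min_{v\ge1+|l|}v[\lambda-\tilde\kappa(v,l)].\tag{3.2}$$
*The minimizer is continuous in $l$ and is at most $C(1+|l|)$.*

*(iii) Fix $r\in\mathbb N$. Let $L$ be large, $1\le d\le rL$ and $z,z'\in\{0,\dots,L\}$. There are a $t\le CL$ and a family of at least $L^{-C}e^{\lambda t-c_\lambda(d,z'-z)}$ paths of $t$ steps from $(0,z)$ to $(d,z')$, made of moves, that stay at heights in $[0,L]$ and have at most $C$ bonds on the lines at heights $0$ and $L$.*

By (3.2),
$$c_{\lambda+s}(h,y)\ge c_\lambda(h,y)+s(h+|y|),\qquad s\ge0.\tag{3.3}$$

### 3.2 Free energy for a linear interface

Put
$$c^{\mathcal I}_\lambda=\min_{v\ge1}v[\lambda-\phi_{\mathcal I}(v)]\le c_\lambda(1,0).$$
For $a<b$ and $t=b-a$, let $Z_{a,b}(d)$ be the sum of $e^H$ over the $t$-step paths from $(0,0)$ to $(d,0)$ that begin with an east step. Here $H$ is computed at a linear interface with monomers $a+1,\dots,b$. Put
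$$X_{a,b}=\log\sum_dZ_{a,b}(d)e^{c_\lambda^{\mathcal I}d-\lambda t},\qquad Y_{a,b}=\log\max_{d\ge\epsilon_0t}Z_{a,b}(d)e^{c_\lambda^{\mathcal I}d-\lambda t},\qquad S_{a,b}=\sum_{a<i\le b}\omega_i .$$
Let $X^*_{a,b}$ be $X_{a,b}$ without the condition on the first step, and let $X_{a,a}=X^*_{a,a}=0$. The next lemma is proved in Appendix B.

**Lemma 3.2.** *For $\epsilon_0>0$ small enough, the following hold.*

*(i) $X^*_{a,b}\le X_{a,b}+C\log(t+1)$, and $0\le X_{a,b}-X_{a,s}-X_{s,b}\le C\log(t+1)$ for $a\le s\le b$.*

*(ii) $-C\log(t+1)\le\mathbb EY_{0,t}\le\mathbb EX_{0,t}\le0$.*

*(iii) $\mathbb E\max_{0\le a\le b\le L}(X_{a,b}\vee\sigma S_{a,b})\le C\sigma\sqrt L+C\log L$.*

*(iv) Let $\sigma>0$. Then $c_\lambda^{\mathcal I}<c_{\lambda+\delta}(1,0)$. Moreover, $U=\sigma S_{0,L}-Y_{0,L}$ satisfies $\mathbb E|U-\mathbb EU|\ge C^{-1}\sqrt L$ for large $L$.*

### 3.3 Routes and their time constant

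Rescale the blocks to side $1$. A *segment* is a straight segment with displacement $(h,y)$, $h\ge0$, assigned to a block or to an interface that contains it. Its *type* is the label of that block, or $\mathcal I$ for an interface. Its *width* is $h$ and its *length* is $h+|y|$. A *route* is a finite chain of segments whose column indices do not decrease.

A *cost* is a triple $c=(c_A,c_B,c_{\mathcal I})$, where $c_{\mathcal I}\in\mathbb R$ and the functions $c_A,c_B$ are continuous, convex, positively homogeneous and even in $y$, such that
$$c_{\mathcal I}h\le c_A(h,y)\le c_B(h,y),\qquad c_A(0,1)>0.\tag{3.4}$$
Segments of the three types cost $c_A(h,y)$, $c_B(h,y)$ and $c_{\mathcal I}h$. The total cost of a route $\gamma$ satisfies
$$C^{-1}\,\mathrm{length}(\gamma)-C\,\mathrm{width}(\gamma)\le c(\gamma)\le C\,\mathrm{length}(\gamma).\tag{3.5}$$
The main example is $\mathbf c_\lambda=(c_\lambda,c_{\lambda+\delta},c_\lambda^{\mathcal I})$.

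Let $T_N=T_N(c)$ be the infimum of $c(\gamma)$ over the routes in columns $0,\dots,N-1$ from the origin to $\{N\}\times\mathbb R$. A minimizer is a *geodesic*. By (3.5), its length is at most $CN$.

**Cutting.** As in [5, Section 4], cut a route wherever it changes column. Inside a column, cut at the first visit to an integer height. Cut again at the last visit to that height before another integer height is reached or the column is left, and repeat. Each piece is of one of two kinds:

- a *crossing*, which meets integer heights at most at its ends;
- a *bridge*, which returns to its initial integer height without meeting another one.

Replace each piece by a single segment, taking type $\mathcal I$ for a bridge on an interface. By convexity and (3.4), the cost does not increase. The resulting *reduced* route has at most $C(1+\mathrm{length})$ segments. By compactness, geodesics exist, as do cheapest routes between given points.

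**Relabelling.** A route remains a route when labels are changed, provided a segment whose interface disappears is reassigned to an adjacent block. A geodesic has length at most $C$ in each block. Indeed, the portion between its first and last segments there could be replaced by one segment, and (3.5) applies. Hence relabelling $s$ of the at most $CN$ blocks met by a geodesic changes its cost by at most $Cs$.

**Lemma 3.3.** *The limit $m(c)=\lim T_N/N$ exists a.s. and in mean, and is constant. If $m(c)=0$, then a.s. the following hold for all large $N$.*

*(i) Every route in $[0,N]\times[-N,N]$ costs at least $-C\sqrt{N\log N}$.*

*(ii) Every initial part of a geodesic across at most $N$ columns, started at a lattice point of that box, costs at most $C\sqrt{N\log N}$.*

**Proof.** The relabelling bound and (C.2) give $\mathbb P(T_N\le a)\,\mathbb P(T_N\ge a+s)\le e^{-s^2/CN}$. Therefore
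$$\mathbb P(|T_N-\mathbb ET_N|\ge s)\le Ce^{-s^2/CN}.\tag{3.6}$$
Restarting at a lattice point next to the end of a geodesic gives $\mathbb ET_{N+N'}\le\mathbb ET_N+\mathbb ET_{N'}+C$. So $m=\lim\mathbb ET_N/N$ exists, and $\mathbb ET_N\ge Nm-C$.

Next, $T_{2N}+C$ is at least $T_N$ plus the minimum of $CN$ translates of $T_N$. By (3.6), $\mathbb ET_{2N}\ge2\mathbb ET_N-C\sqrt{N\log 2N}$. Iteration gives $\mathbb ET_N\le Nm+C\sqrt{N\log2N}$.

By (3.6) and Borel–Cantelli, a.s. for large $N$ we have $|T_j-jm|\le C\sqrt{N\log N}$ for all $j\le N$ and all lattice starting points in the box. This gives the a.s. limit. For (i), extend the route at bounded cost so that it starts at a lattice point and crosses whole columns. For (ii), apply (i), with $CN$ in place of $N$, to the remaining part of the geodesic. ∎

### 3.4 Mesoscopic percolation frequencies

We recall $\bar{\mathcal R}_p$ from [5, Sections 3.4–3.5]. A *column type* is $\Theta=(\chi,j,b_0,b_1,x)$. Here $\chi\in\{A,B\}^{\mathbb Z}$ lists the labels and $b_0,b_1\in[0,1]$. The entry height is $b_0$ and the exit height is $j+b_1$. The type determines vertical distances $l_A,l_B$ and a set of allowed *splittings* $h_A+h_B+h_{\mathcal I}=1$ of the width, as follows.

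- If $\chi$ is not constant between $0$ and $j$, then $x=1$, and $l_k$ is the vertical distance in solvent $k$ between entry and exit.
- If $\chi$ equals $k$ between $0$ and $j$, then $l$ and $h$ vanish for the other solvent. For $x=1$ we have $l_k=|j+b_1-b_0|$ and $h_k=1$. For $x=2$, $l_k$ is the least vertical distance from entry to exit via an interface.

In all cases $h_k>0$ is required when $l_k>0$. The types with $|j|\le M$ form a compact space $\overline{\mathcal V}_M$ in the product topology.

Choose rational heights at the successive column boundaries, with the first in $(0,1]$, and a value of $x$ in each column, so that all resulting types lie in $\overline{\mathcal V}_M$. Let $\mathcal R_{p,M}$ be the set of accumulation points of the empirical measures of the first $N$ types, where the choices may depend on $N$. This set is a.s. constant [5, Section 3.5]. For $\rho\in\mathcal R_{p,M}$ and a Borel choice of splittings, put
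$$\bar\rho_k(dl)=\int h_k\,1\{l_k/h_k\in dl\}\,d\rho\quad(k=A,B),\qquad\bar\rho_{\mathcal I}=\int h_{\mathcal I}\,d\rho.\tag{3.7}$$
Then $\bar{\mathcal R}_{p,M}$ is the closure of the set of probability measures of this form, and $\bar{\mathcal R}_p=\bigcup_M\bar{\mathcal R}_{p,M}$.

No topology is named for this closure in [5], where the proof uses only the measures (3.7). We take weak convergence together with convergence of first moments, since weak convergence alone would let steep pieces disappear along with their cost. Our results are unchanged if the closure is omitted.

Write $\langle c,\bar\rho\rangle=\int c_A(1,l)\,\bar\rho_A(dl)+\int c_B(1,l)\,\bar\rho_B(dl)+c_{\mathcal I}\bar\rho_{\mathcal I}$.

**Lemma 3.4.** *(i) For every cost, $m(c)=\inf_{\bar\rho\in\bar{\mathcal R}_p}\langle c,\bar\rho\rangle$.*

*(ii) The function $\lambda\mapsto m(\mathbf c_\lambda)$ is concave on $(0,\infty)$ with slope at least $1$, and $f$ is its unique zero.*

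*(iii) If $\mathcal S\subset\bar{\mathcal R}_p$ and $\inf_{\mathcal S}\langle\mathbf c_f,\cdot\rangle>0$, then restricting (1.1) to $\mathcal S$ strictly lowers its value.*

**Proof.** (i) Let $\Psi_c(\Theta)$ be the infimum of $c_A(h_A,l_A)+c_B(h_B,l_B)+c_{\mathcal I}h_{\mathcal I}$ over the allowed splittings, and let $\Psi_c^*$ be its minimum over $x$. On $\overline{\mathcal V}_M$, the function $\Psi_c$ is continuous with values in $(-\infty,\infty]$, and $\Psi_c^*$ is bounded and continuous.

The least cost of a route across the column, with the given entry and exit, is $\Psi_c^*$. Indeed, each splitting is realized by a route. Conversely, merge the segments of each type by convexity. In the first case above, the vertical variation of type $k$ is at least $l_k$. In the second case, a route of type $k$ throughout is covered by $x=1$. Any other route touches an interface, and is covered by $x=2$ once its segments of other types are priced at $c_{\mathcal I}h$.

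Lemma 3.3 now gives, for every measure (3.7),
$$\langle c,\bar\rho\rangle\ge\int\Psi_c^*\,d\rho\ge m(c).\tag{3.8}$$
The bound $\langle c,\bar\rho\rangle\ge m(c)$ passes to the closure.

For the reverse inequality, fix $N$ and join successive geodesics across $N$ columns at lattice points. By the law of large numbers, the limiting cost per column is at most $(\mathbb ET_N+C)/N$. The vertical displacement in each column is at most $CN$. Make the heights at the column boundaries rational by summable perturbations, and choose the best $x$ in each column. An accumulation point $\rho$ of the empirical measures lies in some $\mathcal R_{p,M}$, and $\int\Psi_c\,d\rho\le(\mathbb ET_N+C)/N$. Choose Borel splittings within $1/N$ of the infimum, and let $N\to\infty$.

(ii) Concavity and the bound on the slope follow from (3.2) and the definition of $c^{\mathcal I}_\lambda$. A horizontal line gives
$$m(\mathbf c_\lambda)\le pc_\lambda(1,0)+(1-p)c_{\lambda+\delta}(1,0),$$
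which tends to $-\infty$ as $\lambda\downarrow0$. So there is a unique zero. By Lemma 3.1(ii), $\min_v(\lambda\bar D-\bar N)=\langle\mathbf c_\lambda,\bar\rho\rangle$ whenever $\bar\rho$ has finite first moments. Other measures contribute neither to (1.1) nor to (i). Hence $f>\lambda$ if and only if $m(\mathbf c_\lambda)<0$.

(iii) For small $s>0$, concavity in $\lambda$ gives
$$\langle\mathbf c_{(1-s/2)f},\bar\rho\rangle\ge(1-s)\inf_{\mathcal S}\langle\mathbf c_f,\cdot\rangle+s\,m(\mathbf c_{f/2})\ge0,\qquad\bar\rho\in\mathcal S.$$
So the restricted supremum is at most $(1-s/2)f$. ∎

## 4. A pattern theorem

Section 4.1 states the key proposition and Section 4.2 proves it. Section 4.3 uses it to produce ties.

### 4.1 Key proposition

Call a cost *strict* if $c_A(1,l)>c_A(1,0)$ for $l\ne0$ and at least one of the following holds:

- (S1) $c_B(h,y)\ge c_A(h,y)+\eta(h+|y|)$ for some $\eta>0$;
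- (S2) $c_{\mathcal I}<c_A(1,0)$.

By (3.3) and Lemma 3.2(iv), $\mathbf c_\lambda$ is strict unless $\alpha=\beta=0$.

Subtracting $c_{\mathcal I}h$ from the cost of every segment does not change which routes are cheapest. The result is the *normalized* cost. It is non-negative and vanishes on segments of type $\mathcal I$. For a strict normalized cost, $\bar c=c_B(1,0)$ is positive.

A *core* is a finite set $G$ of blocks in columns $0,\dots,r-1$. Given $R\in\mathbb N$, its *cell* is the labelling of columns $-R,\dots,r+2R-1$ whose oil blocks are those of $G$ together with
$$(i,-1)\ \text{ for }-R\le i<0,\qquad(i,1)\ \text{ for }r\le i<r+R,\qquad(i,0)\ \text{ for }r+R\le i<r+2R.$$
Put $P=(-R,0)$ and $Q=(r+R,1)$. When cells are placed side by side, two oil rows meet at a corner at each of $P$ and $Q$, with the left row above the right one.

Fix a cheapest route $\gamma_G$ from $P$ to $Q$ in the columns of the cell between these points. A *passage* of a route is a lattice translate of $\gamma_G$ with two properties. It makes up the whole part of the route in the columns concerned. Also, $\Omega$ agrees with the translated cell on its oil blocks and on its blocks that meet the translate of $\gamma_G$. Passages are counted in disjoint sets of columns.

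**Proposition 4.1.** *Let $c$ be strict, let $G$ be a core, and let $R$ be large enough. There are $q,C>0$ with the following property. For large $N_0$ there is an $N\in[N_0,2N_0]$ for which one can choose a geodesic for $T_N(c)$ with at most $CN$ segments and with expected number of passages at least $qN$.*

### 4.2 Proof of Proposition 4.1

We normalize $c$ and write $m=m(c)$.

**Step 1: $m>0$.** Suppose that $m=0$, and let $\epsilon>0$. Convexity and strictness give a $\theta>0$ such that $c_A(h,y)\ge\theta(|y|-\epsilon h)$. So a.s., for large $N$, geodesics have total vertical variation at most $2\epsilon N$.

Let $j_i$ be the last integer height visited before column $i$ is entered, with $j_0=0$. Then $\sum|j_{i+1}-j_i|\le2\epsilon N$. In all but $2\epsilon N$ columns the geodesic visits no integer height other than $j_i$. Such a column costs at least $\bar c$ if rows $j_i-1$ and $j_i$ are both water there.

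For a fixed sequence $(j_i)$, the number of columns with these two water blocks is binomial with parameters $N$ and $(1-p)^2$. The exponential growth rate of the number of possible sequences tends to $0$ with $\epsilon$. For small $\epsilon$, a union bound therefore gives $T_N\ge\bar c\,[\frac12(1-p)^2-2\epsilon]N$ with probability tending to $1$. This contradicts $m=0$.

**Step 2: corners.** Consider a medium whose only oil is the row at heights $[0,1]$ to the left of the origin and the row at heights $[-1,0]$ to its right. We claim that there is an $a_0$ such that, for $a,a'\ge a_0$ and $u,u'\in[0,1]$, some cheapest route from $(-a,u)$ to $(a',-u')$ changes column at the origin.

Put $\hat c(h,y)=\min_{0\le h'\le h}c_A(h',y)$. This function is convex, homogeneous and even in $y$. Let $\theta(l)$ be the right derivative of $\hat c(1,l)$. Under (S1), right-continuity shows that $\theta$ varies by at most $\eta$ on $[0,1/a_0]$ when $a_0$ is large. Under (S2), $c_A(\cdot,1)$ has a finite minimizer, so $\hat c(1,l)$ is linear for small $l\ge0$. The same statement then holds with $\eta=0$.

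A route that enters column $0$ at height $z$ has vertical variation at least $|z|$ in water. Its cost is therefore at least
$$\hat c(a,u-z)+\hat c(a',u'+z)+\eta|z|\ \ge\ \hat c(a,u)+\hat c(a',u')+z\big[\theta(\tfrac{u'}{a'})-\theta(\tfrac ua)\big]+\eta|z|.$$
This is at least $\hat c(a,u)+\hat c(a',u')$. That value is achieved by going straight to height $0$, following the interfaces through the origin, and going straight to the endpoint. The claim follows.

**Step 3: planting.** In a row of cells there is a standard route. It follows the interface from $P$ to $(0,0)$, goes straight to $(r,1)$, follows the interfaces at height $1$, and drops to the next copy of $P$. Its cost per cell is bounded independently of $R$. Hence there is a $K=K(c,G)$ such that two points of the oil at horizontal distance $D$ can be joined at cost at most
$$K(1+D/R).\tag{4.1}$$
Put $D_0=2K/\bar c$ and take $R>\max\{8K/m,\,a_0+D_0\}$. Then choose, in this order, a large multiple $w$ of $r+3R$ and large integers $J_1<J_2$.

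Since $\mathbb ET_N=mN+o(N)$, a telescoping sum gives a multiple $N\in[N_0,2N_0]$ of $w$ with
$$\mathbb ET_N-\mathbb ET_{N-w}\ge\tfrac34mw.\tag{4.2}$$
Divide the first $N$ columns into strips of width $w$, and fix one strip. Delete it and close the gap. Let $T'$ be the value of $T_{N-w}$ in the resulting medium, and let $y$ be the height at which a chosen geodesic passes the seam. Both are independent of the labels in the strip, and $T'$ has the law of $T_{N-w}$.

Inserting a horizontal line at height $y$ shows that $T_N-T'\le\bar cw$. By (4.2), the event $\{T_N-T'\ge mw/2\}$ has probability at least $m/4\bar c$. Let $E$ be its intersection with the event that the strip has two rows made entirely of water, one in $\lfloor y\rfloor+[J_1,J_2]$ and one in $\lfloor y\rfloor-[J_1,J_2]$. For large $J_2$ we have $\mathbb P(E)\ge m/8\bar c$.

For $\Omega\in E$, define $\Omega_1$ by turning all blocks of the strip between two such rows into water. This creates no oil and no interface, so
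$$T_N(\Omega_1)\ge T_N(\Omega)\ge T'+mw/2.\tag{4.3}$$
Define $\Omega_2$ from $\Omega_1$ by inserting, across the strip, the oil $\mathcal O$ of a row of cells shifted up by $\lfloor y\rfloor$. Splicing a route through $\mathcal O$ into the chosen geodesic gives, for large $w$,
$$T_N(\Omega_2)\le T'+K(1+w/R)+C\le T'+mw/4.\tag{4.4}$$
The map $\Omega\mapsto\Omega_2$ acts within a box of $w(2J_2+1)$ blocks, whose position is determined by the labels outside the strip. Conditioning on all labels outside this box shows that the image $E'$ of $E$ satisfies
$$\mathbb P(E')\ge(p\wedge(1-p))^{w(2J_2+1)}\,m/8\bar c.\tag{4.5}$$

**Step 4: passing through.** Take any geodesic in $\Omega_2$. By (4.3) and (4.4), its part in the strip meets $\mathcal O$. Let $D$ be the horizontal distance between its first and last contacts. Replacing the portion between them by a straight line gives a route in $\Omega_1$. Hence $\bar cD+C\ge mw/4$, with $C$ independent of $w$. For large $w$, this portion therefore spans two consecutive complete cells.

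The portion is a cheapest route, so its length is at most $Cw$. For large $J_1$ it stays in the modified rows, where everything outside $\mathcal O$ is water. If it avoids $\mathcal O$ between two contacts at horizontal distance $D'$, then $\bar cD'\le K(1+D'/R)$ by (4.1), and so $D'\le D_0$.

Consider $P$ and $Q$ in the second complete cell. On either side of each there is a contact at a horizontal distance in $[a_0,a_0+D_0]$. By Step 2, we may alter the geodesic at no cost so that it changes column at $P$ and at $Q$. We may then replace the part between $P$ and $Q$ by $\gamma_G$, which also lies in the modified rows.

So on $E'$ every geodesic can be altered inside the strip, adding a bounded number of segments, to contain a passage. Start from a reduced geodesic and do this in every strip whose event $E'$ occurs. Summing (4.5) over the $N/w$ strips completes the proof. ∎

### 4.3 Forks

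For a strict cost, let $h^*<\infty$ minimize $c_B(h,1)-c_{\mathcal I}h$. Put $r=\lceil h^*\rceil+2$, and let $G$ consist of rows $-1$ and $1$ in columns $0,\dots,r-1$.

Every route from $P$ to $Q$ crosses the water row $0$, so its normalized cost is at least $c_B(h^*,1)-c_{\mathcal I}h^*$. We may therefore take for $\gamma_G$ the polygon $P\to(0,0)\to(h^*,1)\to Q$, with types $\mathcal I,B,\mathcal I$.

A *fork* of a route is a lattice translate of $(0,0)\to(h^*,1)\to(r,1)$ that makes up the whole part of the route in $r$ columns, with the translates of rows $-1,0,1$ labelled $A,B,A$ there. Each passage contains a fork.

**Corollary 4.2.** *Let $c$ be strict with $m(c)=0$. A.s., for all large $N$, there is a route from the origin across at most $2N$ columns with at most $CN$ segments, at least $N/C$ forks, and cost at most $C\sqrt{N\log N}$.*

**Proof.** Apply Proposition 4.1 with $N_0=N$. The number of forks is at most the number of columns. By Lemma 3.3, there is therefore an event $\mathcal A$ of probability at least $q/4$ on which the chosen geodesic has at least $qN/2$ forks and cost at most $C_1\sqrt{N\log N}$.

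Let $\mathcal A'$ be the event that no route across the same columns, with at most $CN$ segments, has at least $qN/4$ forks and cost at most $C_2\sqrt{N\log N}$. At most $CN$ blocks lie within distance $1$ of the geodesic. Relabelling $s$ of them destroys at most $s$ forks and changes the cost by at most $Cs$. For large $C_2$, (C.2) gives $\mathbb P(\mathcal A)\mathbb P(\mathcal A')\le N^{-2}$. Now apply Borel–Cantelli. ∎

## 5. Proof of Theorem 1.1: finite-size variational formula

Throughout this section $\lambda=f$ and $c=\mathbf c_f$, so that $m(c)=0$. Since $f_{n,L}$ is bounded, we may assume that $L$ is large. We use that $\sqrt{(\log n)/n}$ and $L/n$ are both $O(\varepsilon_{n,L})$.

### 5.1 Upper bound

View $\pi/L$ as a route, and cut it as in Section 3.3. Its *skeleton* records the times and positions of the cuts and the kinds of the pieces. Any $L$ consecutive steps meet at most two columns and two integer heights, and hence a bounded number of pieces. So there are at most $L^{Cn/L}$ skeletons.

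Fix a skeleton, and let $\gamma$ be its reduced route. Consider a piece with monomers $a+1,\dots,b$, and let $\gamma'$ be its segment. By Lemma 3.1(i, ii), applied after prefixing an east step, and by the definition of $X^*$, the sum of $e^H$ over the possible pieces is at most
$$L^C\exp\{\lambda(b-a)-Lc(\gamma')+\zeta\}.$$
Here $\zeta$ equals $0$, $\sigma S_{a,b}$ or $X^*_{a,b}$, according as $\gamma'$ has type $A$, $B$ or $\mathcal I$. For an interface with water above it, we reflect the piece.

Put
$$V_j=\max_{jL\le a\le b\le(j+1)L}(X_{a,b}\vee\sigma S_{a,b})\ge0.$$
Each piece lies in two blocks, so it has at most $CL^2$ steps. Split its monomers at the multiples of $L$ and use Lemma 3.2(i). The sum of all the terms $\zeta$ is then at most $C\sum_{j\le n/L}(V_j+\log L)$, whatever the skeleton. By Lemma 3.3(i), $-Lc(\gamma)\le Cn\varepsilon_{n,L}$. Summing over skeletons gives
$$f_{n,L}\le f+\frac Cn\sum_{j\le n/L}V_j+C\varepsilon_{n,L}.$$

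By Lemma 3.2(iii), the mean of the sum is at most $C(n/L)(\sigma\sqrt L+\log L)$. Flipping one sign changes the sum by at most $2\sigma$. By (C.1), it exceeds its mean by $C\sqrt{n\log n}$ with probability at most $n^{-3}$. Borel–Cantelli over the pairs $L\le n$ gives the upper bound in (1.2).

### 5.2 Lower bound

We fix $\Omega$ in the almost sure events of Lemma 3.3 and Corollary 4.2.

**Step 1: the route.** Put $N=\lfloor\epsilon n/L\rfloor$, with $\epsilon>0$ to be chosen. If $\sigma>0$, begin with the route of Corollary 4.2 and move vertically to a lattice point. If $\sigma=0$, omit this first part. Continue with a reduced geodesic across $\lceil n/L\rceil+1$ further columns. The resulting route $\gamma$ has at most $Cn/L$ segments. By Lemma 3.3(ii), each initial part $\gamma_0$ that contains the first part satisfies
$$Lc(\gamma_0)\le Cn\varepsilon_{n,L}.\tag{5.1}$$

**Step 2: following the route.** We follow $L\gamma$ in *stages*. A stage uses the next $t$ monomers, where $t$ is determined by the signs already used. After reading the $t$ new signs, it selects a family of $t$-step paths, made of moves and with common endpoints, that covers the next part $\gamma'$ of the route. It has a *score* $\zeta$ satisfying
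$$\log\sum_{\text{family}}e^H\ge\lambda t-Lc(\gamma')+\zeta.\tag{5.2}$$
In each case below, flipping one of the new signs changes $\zeta$ by at most $2\sigma$.

For each integer $x$, choose a point of $L\gamma$ with abscissa $x$. At a multiple of $L$, take the point where the column changes. Let $z_x$ be the integer part of its height, except that $z_0=1$. Outside the forks, call a slab $[x-1,x]\times\mathbb R$ *marked* if it contains an endpoint of a segment. Each segment meets a bounded number of marked slabs, and each maximal run of unmarked slabs is traversed by a single segment. There are three cases.

- *A marked slab.* Use the single move from $(x-1,z_{x-1})$ to $(x,z_x)$, and define $\zeta$ by equality in (5.2). The move has at most two more vertical bonds labelled $k$ than the vertical variation of type $k$ of $L\gamma'$. By Lemma 3.1(i), $\mathbb E\zeta$ is at least $-C\log L$ times the number of segments involved.
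- *An unmarked run of type $A$ or $B$.* Use Lemma 3.1(iii) with parameter $\lambda$ or $\lambda+\delta$. The score is $-C\log L$ in oil. In water it is $\sigma S-C\log L$, where $S$ is the sum of the new signs.
- *An unmarked run of type $\mathcal I$.* If a width $D$ remains, take $t=D\wedge L$. Select the paths whose width $d$ attains the maximum in the definition of $Y$. They stay in the two adjacent rows, so the score is $Y$, with mean at least $-C\log L$. Since $\epsilon_0t\le d\le t$, the run is completed in at most $C\log L$ stages and $CL$ steps.

**Step 3: the gain at a fork.** Relabel the monomers so that the stage begins with monomer $1$. Apply Lemma 3.1(iii) with parameter $\lambda+\delta$ to obtain a family crossing the water row, with displacement $(\lfloor h^*L\rfloor+1,L)$. Let $t'\in[L,CL]$ be its number of steps. There are two ways to use the next $t'+L$ monomers:

- cross the water, and then make an $L$-step interface stage along the upper interface;
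- make an $L$-step interface stage along the lower interface, and then cross the water.

Both stay in the $r$ columns of the fork and end on the upper interface, hence on $L\gamma$. Put
$$U=\sigma S_{0,L}-Y_{0,L},\qquad U'=\sigma S_{t',t'+L}-Y_{t',t'+L}.$$
Selecting the better option gives the score
$$\zeta=\sigma S_{0,t'+L}-\min\{U,U'\}-C\log L.$$
Since $t'\ge L$, the variables $U$ and $U'$ are i.i.d. By Lemma 3.2(ii, iv),
$$\mathbb E\zeta=\mathbb EY_{0,L}+\tfrac12\mathbb E|U-U'|-C\log L\ge C^{-1}\sqrt L.\tag{5.3}$$
We complete the fork as a run of type $\mathcal I$.

**Step 4: conclusion.** The first part of the route takes at most $CNL$ steps. Choose $\epsilon$ so that this is less than $n/2$. The whole route takes more than $n$ steps. Stop at the first stage that would pass step $n$. If it is a marked slab, truncate its move at step $n$, which only increases the mean score. Otherwise it has at most $CL$ steps, and we finish with east steps instead, at a loss of at most $CL$.

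By (5.1) and (5.2),
$$nf_{n,L}\ge nf+\sum\zeta-Cn\varepsilon_{n,L}.$$
By Steps 2 and 3, the conditional means of the scores add up to at least
$$C^{-1}(n/L)\sqrt L\;1\{\sigma>0\}-C(n/L)\log^2L.$$
The stages use at most $n$ signs in total. Applying (C.1) conditionally to each stage shows that the sum $M$ of the centred scores satisfies $\mathbb E_\omega e^{-sM}\le e^{s^2\sigma^2n/2}$. Hence $M\le-C\sqrt{n\log n}$ with probability at most $n^{-3}$. Borel–Cantelli gives the lower bound in (1.2). ∎

## 6. Phase diagram: proof of Theorems 2.1–2.3

Each proof applies Proposition 4.1 to a suitable core. Limits in $N$ are taken along the values that the proposition provides.

### 6.1 Proof of Theorem 2.1

(b) Put $\lambda=f_{\mathcal D}$ and $c^{\mathcal D}=(c_\lambda,c_{\lambda+\delta},c_\lambda(1,0))$. Then $m(c^{\mathcal D})=0$, and $\mathbf c_\lambda$ is obtained from $c^{\mathcal D}$ by lowering the interface cost by $\Delta$.

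Some geodesic for $c^{\mathcal D}$ has expected width of type $\mathcal I$ at least $qN$, where $q=q(\delta,p)>0$. For $\delta>0$ this follows from Proposition 4.1 with the core of Section 4.3. For $\delta=0$, take the horizontal axis. Hence
$$-\Delta\le m(\mathbf c_\lambda)\le-q\Delta.$$
By Lemma 3.4(ii), the slope of $\lambda'\mapsto m(\mathbf c_{\lambda'})$ on $[\lambda,\infty)$ is at least $1$. It is at most
$$\frac{m(\mathbf c_\lambda)-m(\mathbf c_{\lambda/2})}{\lambda/2}\le\frac{2|c^{\mathcal I}_{\lambda/2}|}{\lambda}.$$
This proves both inequalities. The last bound is locally bounded on each line of fixed $\delta$, because $c^{\mathcal I}_{\lambda/2}$ is finite, negative and concave along that line.

(a) By (b), localization is equivalent to $\Delta>0$. Differentiating (3.2) in $\lambda$ shows that its minimizer at $l=0$ is $\partial_\lambda c_\lambda(1,0)=\bar v$. So $\phi_{\mathcal I}(\bar v)>\tilde\kappa(\bar v,0)$ implies $\Delta>0$.

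If the two values are equal, we argue as in [5, Section 7.2]. The concave function $v\phi_{\mathcal I}(v)$ touches $v\tilde\kappa(v,0)$ from above at $\bar v$, where the latter has derivative $\lambda$. So $\lambda$ is a supergradient of the former at $\bar v$, and $\Delta=0$. ∎

### 6.2 Proof of Theorem 2.2

Let $\ell_B(\gamma)$ be the total length of the segments of type $B$. Fix $\lambda,s>0$, and let $c'$ be the cost $\mathbf c_\lambda+s\ell_B$. It is strict and satisfies (S1). We first show that there is a $q>0$ with
$$m(c')\ge m(\mathbf c_\lambda)+s(K_p+q).\tag{6.1}$$

Take $r=3$ and the core
$$G=\{(0,j):-J\le j\le-1\}\cup\{(1,-J)\}\cup\{(2,j):-J\le j\le1\}.$$
This is an oil channel that goes around a water wall of thickness $1$.

A route from $P$ that touches block $(1,-J)$ has vertical variation at least $J-2$ below height $-1$. This variation takes place in water or in the three columns of the core. By (S1) and (3.5), the normalized cost of such a route is at least $C^{-1}J-C$. The standard route from $P$ to $Q$ has normalized cost bounded independently of $J$ and $R$. So for large $J$ the route $\gamma_G$ crosses column $1$ in water, and $\ell_B(\gamma_G)\ge1$.

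Let $\gamma$ be the geodesic for $c'$ given by Proposition 4.1. Replace each passage by a fixed route through the oil channel, and call the result $\tilde\gamma$. Its length is at most $CN$, and
$$\mathbb ET_N(c')=\mathbb E\,\mathbf c_\lambda(\gamma)+s\,\mathbb E\ell_B(\gamma)\ge\mathbb ET_N(\mathbf c_\lambda)+s\,\mathbb E\ell_B(\tilde\gamma)+sqN.$$
For every $\epsilon>0$, $\ell_B+\epsilon\cdot\mathrm{length}$ is a cost. By Lemma 3.4(i), its time constant is at least $K_p$. Letting $\epsilon\downarrow0$ gives $\liminf\mathbb E\ell_B(\tilde\gamma)/N\ge K_p$, and (6.1) follows.

(a) Take $\lambda=f$ and $s=1$. By (6.1) and Lemma 3.4(i), $\langle\mathbf c_f,\bar\rho\rangle\ge q/2$ whenever $K_B(\bar\rho)\le K_p+q/2$. Now apply Lemma 3.4(iii). In particular, $f_{\mathcal D_2}\le f_{\mathcal L_2}<f$.

(b) Work at $(\delta,-\delta)$ with $\lambda=f_{\mathcal D}$. By (3.3), increasing $\delta$ by $s$ adds at least $s\ell_B$ to the cost. By (6.1), the time constant at $\lambda$ becomes positive, so its zero moves strictly to the left.

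(c) In the supercritical regime $K_p=0$, and $\lambda=f_{\mathcal D_2}>0$ does not depend on $(\alpha,\beta)$. In our notation, Hypothesis 2 asserts that there is a $C_0\in(0,\infty)$ such that
$$\int c_\lambda(1,l)\,\bar\rho_A(dl)+c_\lambda(1,0)\,\bar\rho_{\mathcal I}\ge-C_0K_B(\bar\rho)\tag{6.2}$$
for all $\bar\rho\in\bar{\mathcal R}_p$ with finite first moments and $K_B(\bar\rho)>0$. When $K_B(\bar\rho)=0$, (6.2) holds by the definition of $\lambda$.

Take $\beta=0$ and $\delta\ge C_0+\log3$. By (3.2), $c_{\lambda+\delta}(1,l)\ge C_0(1+l)$. So (6.2) would give $m(\mathbf c_\lambda)\ge0$, that is, $f\le f_{\mathcal D_2}$. This contradicts (a). ∎

### 6.3 Proof of Theorem 2.3

Fix $M$, put $c=\mathbf c_f$, and choose $s>0$ with $f+s<\delta$. Let $c'$ be obtained by adding $s(|y|-l_0h)_+$ to both $c_A$ and $c_B$. This cost is strict.

We first check that $\Psi^*_{c'}=\Psi^*_c$ on $\overline{\mathcal V}_M$ when $l_0$ is large. For the best value of $x$, the distances $l_A,l_B$ are bounded in terms of $M$. Every splitting has a component of width at least $\frac13$, and shrinking that component raises the cost at a bounded rate. By (3.1), $\partial_hc_\lambda(h,y)\to-\infty$ as $|y|/h\to\infty$. So a very steep component profits from receiving this width. Hence the optimal splittings for $c$ have slopes at most $l_0$, and they carry no penalty. By (3.8),
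$$\inf_{\bar\rho\in\bar{\mathcal R}_{p,M}}\langle c,\bar\rho\rangle\ge m(c').\tag{6.3}$$

Now take as core the arch
$$G=\{(0,j):-1\le j\le J\}\cup\{(i,J):0\le i<r\}\cup\{(r-1,j):1\le j\le J\}.$$
Following the arch from $P$ to $Q$, along interfaces where possible, has normalized $c'$-cost at most $2J(f+s)+C$. Here $C$ does not depend on $J$, $r$ or $R$. A route that stays below height $J$ has normalized cost at least $\bar c(r-2)$. So if $r$ is large in terms of $J$, then $\gamma_G$ reaches height $J$.

Let $V$ be the vertical variation of $\gamma_G$ in columns $0$ and $r-1$. All its other vertical variation at heights in $[2,J]$ is in water. Therefore
$$\delta(2J-4-V)\le2J(f+s)+C.$$
For large $J$ this forces $V\ge2l_0+1$. Each passage then pays a penalty of at least $s$, and Proposition 4.1 gives $m(c')\ge m(c)+qs>0$.

By (6.3) and Lemma 3.4(iii), the supremum over $\bar{\mathcal R}_{p,M}$ is strictly less than $f$. Since $M$ is arbitrary, there is no maximizer. Finally, $f\le\log3$ when $\beta=0$. ∎

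## Appendix A. Path entropies: proof of Lemma 3.1

(i) The function $\Lambda_\lambda$ is even, smooth and strictly convex, and it diverges at $\pm\lambda$. This gives all claims except continuity and the last estimate. Clearly $c_\lambda$ is $\lambda$-Lipschitz in $y$. Restricting (3.1) to $|\theta|\le\lambda(1-1/L)$ lowers the supremum by at most $\lambda|y|/L$, and $|\Lambda_\lambda|\le C\log L$ on this range. The estimate follows, and so does continuity on letting $L\to\infty$.

(ii) Let $\theta$ attain the supremum defining $c_\lambda(d,k)$. Let $\Sigma$ be a sum of $d$ independent integers with law proportional to $e^{\theta j-\lambda|j|}$. Then $\mathbb E\Sigma=k$ and
$$\sum_tW(t,d,k)e^{-\lambda t}=e^{-c_\lambda(d,k)}\,\mathbb P(\Sigma=k).\tag{A.1}$$
This gives the upper bound on $W$.

The law of $\Sigma$ is log-concave. By Jensen's inequality, $-\log\mathbb P(\Sigma=k)$ is at most the entropy of $\Sigma$. Comparison with a two-sided geometric law bounds this entropy by $C+\log(1+\mathbb E|\Sigma|)$. The part of each summand with sign opposite to $\theta$ has bounded mean, so $\mathbb E|\Sigma|\le|k|+Cd$.

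The sum in (A.1) is at least $e^{-\lambda(d+|k|)}$, while its terms with $t>t_0$ contribute at most $e^{-\lambda t_0/2+d\Lambda_{\lambda/2}(0)}$. So half of the sum comes from $t\le C_1(d+|k|)$. For one such $t$,
$$W(t,d,k)\ge C^{-1}(d+|k|)^{-2}\,e^{\lambda t-c_\lambda(d,k)}.\tag{A.2}$$

Prefixing an east step turns any path into one made of moves. So the upper bound on $W$ gives $c_\lambda(1,l)\le v[\lambda-\tilde\kappa(v,l)]$. Supermultiplicativity gives $W(t,d,k)\le e^{t\tilde\kappa(t/d,k/d)}$. Combining this with (A.2) and letting $d\to\infty$ proves (3.2). The minimizer satisfies $v\lambda/2+c_{\lambda/2}(1,0)\le\lambda(1+|l|)$. It is unique by strict concavity, and hence continuous.

(iii) Let $j_0$ be a large constant. If $d\le j_0+2$, use the single path that goes east and then vertically, and apply (i).

Otherwise, use the first and last moves to replace $z,z'$ by the nearest heights in $[1,L-1]$. Divide the remaining straight line into $j_0$ parts with lattice endpoints, equal up to rounding. Apply (A.2) to each part. For large $j_0$ and $L$, each part has at most $L/4$ steps.

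Every sequence of moves has a cyclic shift whose heights after each move stay weakly above its chord, and one whose heights stay weakly below. Keep the first kind if the part starts at height at most $L/2$, and the second kind otherwise. This loses a factor of at most $d$ per part, and keeps all heights in $[1,L-1]$. By (i), rounding changes the total cost by at most $C\log L$. ∎

## Appendix B. Linear interface: proof of Lemma 3.2

Give a $t$-step path with $d$ east steps the weight $e^{c_\lambda^{\mathcal I}d-\lambda t}$. Let $u(t)$ be the total weight of all $t$-step paths from a given point. Then $u(s+t)\le u(s)u(t)$.

(i) We first prove the following claim for $t\ge1$ and $k\in\{A,B\}$.

(B.1) *There is a family of $t$-step paths from the axis to the axis, of total weight at least $u(t)/Ct^2$, that begin and end with an east step and have all but $C$ bonds labelled $k$.*

For $t<9$, take the horizontal path. Otherwise put $s=\lfloor(t-7)/2\rfloor$. Concatenate two $s$-step paths with opposite vertical displacements, each preceded by an east step. By symmetry and Cauchy–Schwarz, the total weight is at least $u(s)^2/Ct$, and $u(s)^2\ge u(t)/C$. Shift the moves cyclically so that the path stays weakly above its initial height if $k=A$, and weakly below if $k=B$. This loses a factor of at most $t$. If $k=B$, add the steps east, south at the beginning and east, north at the end. Complete the path with east steps. This proves (B.1).

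Now let $a\le s<b$. Decompose a path contributing to $X^*_{a,b}$ at its last visit $a'\le s$ to the axis and its first visit $b'>s$. All bonds between these times have the same label $k$. The weight of the possible middle parts is at most $u(s-a')u(b'-s)$. Replace the two factors by families from (B.1), omitting the first if $a'=s$. This changes the energy by at most $C$. Summing over $a'$, $b'$ and $k$ gives
$$X^*_{a,b}\le X^*_{a,s}+X_{s,b}+C\log(t+1).$$
The case $s=a$ is the first assertion, and the upper bound in the second then follows. The lower bound follows by concatenation.

(ii) Superadditivity gives $\mathbb E\log Z_{0,t}(d)\le t\phi_{\mathcal I}(t/d)\le\lambda t-c_\lambda^{\mathcal I}d$. By (C.1) and a union bound over $d$, $\mathbb EX_{0,t}\le o(t)$. Taking $t/d$ close to the minimizer in $c_\lambda^{\mathcal I}$ and using (i) gives the matching lower bound. So
$$\sup_t\mathbb EX_{0,t}/t=\lim_t\mathbb EX_{0,t}/t=0.$$
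Iterating $\mathbb EX_{0,2t}\le2\mathbb EX_{0,t}+C\log(2t+1)$ gives $\mathbb EX_{0,t}\ge-C\log(t+1)$.

Let $Y'$ be defined like $Y=Y_{0,t}$, but with $d<\epsilon_0t$. Since $\phi_{\mathcal I}(v)\to0$, for small $\epsilon_0$ the logarithm of each term in $Y'$ has mean at most $-\lambda t/2$. Also $Y\vee Y'\ge X_{0,t}-\log t$. By (C.1), $\mathbb P(Y'>Y)$ is exponentially small in $t$. Since $Y'-Y\le Ct$, the bound on $\mathbb EY$ follows.

(iii) Put $M_b=\mathbb E[X_{0,L}\mid\omega_1,\dots,\omega_b]$. By (i) and (ii), $|M_b-X_{0,b}|\le C\log L$. Hence
$$X_{a,b}\le X_{0,b}-X_{0,a}\le2\max_{j\le L}|M_j-M_0|+C\log L.$$
By (C.1), $\mathrm{Var}(X_{0,L})\le\sigma^2L$. Apply Doob's inequality to $M_j$ and to $S_{0,j}$.

(iv) If $\delta>0$, the first assertion follows from (3.3). Let $\delta=0$, and suppose that $c_\lambda^{\mathcal I}=c_\lambda(1,0)=-\Lambda_\lambda(0)$. Then the paths made of $d$ moves have total weight $1$ for each $d$, so $\sum_tu(t)=\infty$. Submultiplicativity forces $u(t)\ge1$ for all $t$. Now (B.1) gives $X_{0,t}\ge\sigma(S_{0,t})_+-C\log(t+1)$, which contradicts (ii) for large $t$.

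For the second assertion, (ii) gives $\mathbb E|X_{0,L}-Y_{0,L}|\le C\log L$. So we may replace $U$ by $\sigma S_{0,L}-X_{0,L}$. Let $A(\pi)$ be the set of monomers in oil and $d(\pi)$ the number of east steps. Then
$$e^{-U}=\sum_\pi\exp\Big\{-\sum_{i\in A(\pi)}\xi_i+c_\lambda^{\mathcal I}d(\pi)-(\lambda+\delta)L\Big\}.$$
Let $o_i$ be the probability of $\{i\in A(\pi)\}$ under the corresponding Gibbs measure. Flipping $\omega_i$ changes $U$ by $-\log(1-o_i+o_ie^{2\sigma\omega_i})$. So $U$ is non-decreasing in $\omega_i$, and
$$\mathbb E[\omega_iU]\ge\tfrac12(1-e^{-2\sigma})\,\mathbb Eo_i.\tag{B.2}$$

By the first assertion there is a $\lambda'\in(0,\lambda+\delta)$ with $c_{\lambda'}(1,0)\ge c_\lambda^{\mathcal I}$. Jensen's inequality, the bound $\xi_i\ge-\alpha$ and Lemma 3.1(ii) give
$$e^{-\alpha\sum_io_i}\le e^U\sum_\pi e^{c_\lambda^{\mathcal I}d(\pi)-(\lambda+\delta)L}\le L\,e^{U-(\lambda+\delta-\lambda')L}.$$
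Since $\mathbb EU\le C\log L$, it follows that $\sum_i\mathbb Eo_i\ge L/C$ for large $L$. By (B.2), Bessel's inequality and Cauchy–Schwarz, $\mathrm{Var}(U)\ge L/C$. By (C.1), $\mathbb E(U-\mathbb EU)^4\le CL^2$. Hölder's inequality now gives $\mathbb E|U-\mathbb EU|\ge C^{-1}\sqrt L$. ∎

## Appendix C. Concentration of measure

Let $F$ be a function of $t$ independent variables that changes by at most $2\sigma$ when one variable is changed. The bounded differences inequality [9] states that
$$\mathbb Ee^{s(F-\mathbb EF)}\le e^{s^2\sigma^2t/2},\qquad s\in\mathbb R.\tag{C.1}$$

Let $\mathcal A,\mathcal A'$ be events in a finite product probability space. Suppose that each point of $\mathcal A$ has a set of at most $J$ coordinates on which it differs in at least $s$ places from every point of $\mathcal A'$. Talagrand's convex distance inequality [11, Section 4.1] gives
$$\mathbb P(\mathcal A)\,\mathbb P(\mathcal A')\le e^{-s^2/4J}.\tag{C.2}$$
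In our applications the events depend only on the blocks within distance $CN$ of the origin.
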